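# Cotype implies polynomial cotype: a proof by one induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carando, Defant and Sevilla-Peris proved that a Banach space with cotype $q$ and local unconditional structure has hypercontractive homogeneous cotype $q$. Carando, Marceca and Sevilla-Peris later removed the structural hypothesis. We prove the general theorem by one induction on the degree, using only the definition of cotype, averaging over rotations and the triangle inequality. If the cotype constant is $C$, the constant in degree $m$ is at most $(2.2\,C)^m$.

## 1. The theorem and its earlier proofs

Let $X\neq\{0\}$ be a complex Banach space. A *polynomial* is a finite sum
$$P(z)=\sum_{\alpha\in\mathbb N_0^N}x_\alpha z^\alpha,\qquad x_\alpha\in X,$$
in any number $N$ of variables. We write $|\alpha|=\sum_j\alpha_j$ and $\|P\|_p=\big(\int_{\mathbb T^N}\|P(z)\|^p\,dz\big)^{1/p}$, where $dz$ is normalized Haar measure. Consider the inequality
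$$
\Big(\sum_{j=1}^N\|x_j\|^q\Big)^{1/q}\le C\,\Big\|\sum_{j=1}^N x_jz_j\Big\|_p
\qquad(N\in\mathbb N,\ x_1,\dots,x_N\in X).\tag{1}
$$

Let $2\le q<\infty$. As in [1], $X$ has *cotype $q$* with constant $C$ if (1) holds with $p=2$. It has *hypercontractive homogeneous cotype $q$* if there is a constant $D$ such that
$$
\Big(\sum_{|\alpha|=m}\|x_\alpha\|^q\Big)^{1/q}\le D^m\Big\|\sum_{|\alpha|=m}x_\alpha z^\alpha\Big\|_2\tag{2}
$$
for every $m$ and every finite family $(x_\alpha)$. The difficulty is to obtain a constant that is only exponential in $m$. Polarization loses a power of $m!$.

### Previously known results

Carando, Defant and Sevilla-Peris [1, Theorem 2.1] proved (2) for spaces with cotype $q$ and local unconditional structure. Their proof uses Pisier's theorem on summing operators in such spaces. It also uses a polynomial Khinchin–Kahane inequality, which rests on Weissler's hypercontractivity theorem. They conjectured that cotype $q$ alone suffices.

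Carando, Marceca and Sevilla-Peris [2, Theorem 3.1 and Remark 3.3] proved this conjecture. Theirs is the only proof of the general statement that I know of. It has five stages:

1. Prove the inequality for homogeneous tetrahedral polynomials, that is, those with all $\alpha_j\le1$.
2. Compare norms on the torus and on the Boolean cube, to transfer it to homogeneous Walsh polynomials.
3. Pass from homogeneous to arbitrary Walsh polynomials.
4. Decompose a general polynomial so that the Walsh inequality applies to it.
5. Replace $L_q$ by $L_2$ using the vector-valued polynomial Kahane inequality.

### The result

**Theorem 1.** *Let $1\le p\le q<\infty$, suppose that $X$ satisfies (1), and put $L=2+eC^q$. Then for every polynomial $P=\sum_\alpha x_\alpha z^\alpha$, homogeneous or not, and every $m\ge0$,*
$$
\sum_{|\alpha|=m}\|x_\alpha\|^q\le L^m\,\|P\|_p^q.\tag{3}
$$

Taking $N=1$ in (1) shows that $C\ge1$. So for $q\ge2$ we have $L^{1/q}\le(2+e)^{1/q}C<2.2\,C$. The case $p=2$ therefore gives [1, Theorem 2.1], with no assumption of local unconditional structure.

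**Corollary 2.** *If $X$ has cotype $q$ with constant $C$, then $X$ has hypercontractive homogeneous cotype $q$, and (2) holds with $D=2.2\,C$.*

The appendix of [1] states the conjecture in a quantitative form: for $p=q'=q/(q-1)$, the constant in degree $m$ should be at most $\lambda^mC^m$ with $\lambda$ universal. Theorem 1 gives this with $\lambda=2.2$.

### What is new

The qualitative content of Corollary 2 is due to [2]. What is new is the proof, together with the explicit bound (3), which is uniform in $p$. The proof treats all monomials at once, so stages 2–5 above disappear. It uses no Walsh polynomials, multilinear forms, summing operators or moment comparison, and it quotes no result from the literature.

Two of its devices have precedents.

- Averaging over sets that contain a fraction $1/m$ of the variables is a standard tool for tetrahedral polynomials. It is used for that case in [2, 3], following Rzeszut and Wojciechowski [4].
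- The average over roots of unity in Lemma 3 is the one-block case of a projection used by Núñez-Alarcón, Pellegrino, Raposo and Teixeira [5, Section 2]. That paper, like [6, 7], treats scalar polynomials in supremum norms, and reduces them to multilinear forms by partitioning the variables into many blocks.

The new step is to use a single random set and to **count each variable with weight equal to its exponent**. A random set of density $1/m$ meets the variables of $z_1\cdots z_m$ exactly once with probability at least $1/e$. For $z_1^m$ this probability is only $1/m$, so an unweighted induction loses $m!$. With the weights, every monomial of degree $m$ receives mass at least $1/e$. A weight $k$ is affordable because removing $z_j^k$ lowers the degree by $k$, which gains a factor $L^{-k}$.

## 2. Proof of Theorem 1

We first observe that (1) controls the coefficients of the pure powers $z_1^k,\dots,z_N^k$ in any polynomial. Write $\mathbf e_j$ for the $j$th unit multi-index.

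**Lemma 3.** *If $X$ satisfies (1), then for every polynomial $P=\sum_\alpha x_\alpha z^\alpha$ and every $k\ge1$,*
$$\Big(\sum_j\|x_{k\mathbf e_j}\|^q\Big)^{1/q}\le C\,\|P\|_p.$$

*Proof.* Let $\zeta$ be uniform on $\mathbb T$ and let $\omega_1,\dots,\omega_N$ be uniform on the $k$th roots of unity, all independent. Then $\mathbb E[\zeta^{|\alpha|-k}\omega^\alpha]$ equals $1$ if $|\alpha|=k$ and $k$ divides every $\alpha_j$, that is, if $\alpha=k\mathbf e_j$ for some $j$. Otherwise it equals $0$. Hence
$$\sum_jx_{k\mathbf e_j}z_j^k=\mathbb E\big[\zeta^{-k}P(\zeta\omega_1z_1,\dots,\zeta\omega_Nz_N)\big].$$
By the triangle inequality and rotation invariance, this function of $z$ has $L_p$-norm at most $\|P\|_p$. Since $(z_1^k,\dots,z_N^k)$ is again uniformly distributed on $\mathbb T^N$, the claim follows from (1). ∎

*Proof of Theorem 1.* We use induction on $m$. For $m=0$, (3) holds because $x_0=\int P(z)\,dz$. Let $m\ge1$, and assume (3) for all smaller degrees and all polynomials.

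For $A\subset\{1,\dots,N\}$ and $1\le k\le m$, let $\Lambda(A,k)$ be the set of $\alpha$ with $|\alpha|=m$ such that $z^\alpha$ contains exactly one of the variables indexed by $A$, and contains it with exponent $k$.

**Step 1: a fixed set $A$.** Write $z=(v,w)$, where $w=(z_j)_{j\in A}$ and $v$ consists of the other variables. Regard $P$ as a polynomial in $w$, and let $Q_j(v)$ be the coefficient of the monomial $w_j^k$. The vectors $x_\alpha$ with $\alpha\in\Lambda(A,k)$ are exactly the coefficients of degree $m-k$ of the polynomials $Q_j$, $j\in A$. Therefore
$$
\begin{aligned}
\sum_{\alpha\in\Lambda(A,k)}\|x_\alpha\|^q
&\le L^{m-k}\sum_{j\in A}\Big(\int\|Q_j(v)\|^p\,dv\Big)^{q/p}\\
&\le L^{m-k}\Big(\int\Big(\sum_{j\in A}\|Q_j(v)\|^q\Big)^{p/q}dv\Big)^{q/p}\\
&\le L^{m-k}\,C^q\,\|P\|_p^q.
\end{aligned}\tag{4}
$$
The first line is the induction hypothesis. The second is the triangle inequality in $\ell_{q/p}$. The third is Lemma 3, applied to $P(v,\cdot)$ for each fixed $v$.

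**Step 2: a random set $A$.** Put each index into $A$ independently with probability $1/m$. Suppose that $|\alpha|=m$ and that $z^\alpha$ contains $s$ distinct variables, so that $1\le s\le m$. A given one of these variables is the only one in $A$ with probability $\frac1m(1-\frac1m)^{s-1}$, where $0^0=1$. Hence
$$
\sum_{k=1}^m k\;\mathbb P\big(\alpha\in\Lambda(A,k)\big)
=\sum_j\frac{\alpha_j}{m}\Big(1-\frac1m\Big)^{s-1}
=\Big(1-\frac1m\Big)^{s-1}\ge\frac1e.\tag{5}
$$
Multiply (5) by $e\|x_\alpha\|^q$, sum over $\alpha$ and apply (4):
$$
\sum_{|\alpha|=m}\|x_\alpha\|^q
\le e\sum_{k=1}^m k\;\mathbb E\sum_{\alpha\in\Lambda(A,k)}\|x_\alpha\|^q
\le\Big(eC^q\sum_{k=1}^\infty kL^{-k}\Big)L^m\|P\|_p^q.
$$
Since $eC^q=L-2$, the factor in parentheses equals $(L-2)L/(L-1)^2$, which is less than $1$. This proves (3). ∎

## 3. Sets of monomial convergence

The principal application in [1] is Theorem 3.1 of that paper. We derive it here, so that it too is independent of the lemmas of [1]. The deduction follows the outline given there. Since Theorem 1 allows $p=1$, the polynomial Kahane inequality is no longer needed.

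For $1\le p\le\infty$, let $H_p$ be the space of $f\in L_p(\mathbb T^\infty,X)$ whose Fourier coefficients $\hat f(\alpha)$ vanish unless all $\alpha_j\ge0$. Let $H_p^m$ be the closed subspace where they also vanish unless $|\alpha|=m$. For either space $H$, put
$$\operatorname{mon}H=\Big\{u\in\mathbb C^{\mathbb N}:\ \sum_\alpha\|\hat f(\alpha)\|\,|u^\alpha|<\infty\ \text{ for all }f\in H\Big\}.$$
Let $B_{c_0}$ be the open unit ball of $c_0$. Let $\cot(X)\in[2,\infty]$ be the infimum of the $q$ for which $X$ has cotype $q$.

**Theorem 4** ([1, Theorem 3.1], in the form noted in [2]). *Let $X$ be infinite dimensional, let $r=\cot(X)$, and let $r'$ be the conjugate exponent. Suppose that $r=\infty$ or that $X$ has cotype $r$. Then for all $1\le p\le\infty$ and $m\ge1$,*
$$\operatorname{mon}H_p=\ell_{r'}\cap B_{c_0},\qquad\operatorname{mon}H_p^m=\ell_{r'}.$$

In this section only, we quote two classical linear results. Both are also used in [1].

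- **Kahane's inequality** [8, Theorem 6.8]. There is a universal $K$ such that $\|\sum_j x_jz_j\|_2\le K\|\sum_j x_jz_j\|_1$.
- **The Maurey–Pisier theorem** ([9]; see [10, Theorem 14.5 and p. 304]). If $X$ is infinite dimensional and $r=\cot(X)$, then for every $N$ there are $y_1,\dots,y_N\in X$ such that $\frac12\|a\|_\infty\le\|\sum_ja_jy_j\|\le\|a\|_r$ for all $a\in\mathbb C^N$.

*Proof of the inclusions "$\supset$".* There is a constant $D$ such that
$$\big\|(\hat f(\alpha))_{|\alpha|=m}\big\|_{\ell_r(X)}\le D^m\|f\|_1\qquad(f\in H_1,\ m\ge0).$$
For $r=\infty$ this is trivial with $D=1$. For $r<\infty$, Kahane's inequality gives (1) with $p=1$ and $q=r$, so Theorem 1 gives the estimate for polynomials. It extends to $H_1$ because polynomials are dense there (integrate out all but finitely many variables and take Fejér means).

By Hölder's inequality and the bound $\sum_{|\alpha|=m}|u^\alpha|^{r'}\le\big(\sum_j|u_j|^{r'}\big)^m$,
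$$
\sum_{|\alpha|=m}\|\hat f(\alpha)\|\,|u^\alpha|\le\big(D\|u\|_{r'}\big)^m\|f\|_1.\tag{6}
$$
Since $H_p\subset H_1$, this shows that $\ell_{r'}\subset\operatorname{mon}H_p^m$.

Now let $u\in\ell_{r'}\cap B_{c_0}$ and $f\in H_p$. Choose $n$ so that the tail $t=(u_{n+1},u_{n+2},\dots)$ satisfies $D\|t\|_{r'}\le\frac12$. For $\beta\in\mathbb N_0^n$, put
$$f_\beta(w)=\int_{\mathbb T^n}f(v,w)\,v^{-\beta}\,dv.$$
Then $f_\beta\in H_1$, $\|f_\beta\|_1\le\|f\|_1$ and $\widehat{f_\beta}(\gamma)=\hat f(\beta,\gamma)$. Apply (6) to $f_\beta$ and $t$, sum over all degrees, and then sum over $\beta$:
$$
\sum_\alpha\|\hat f(\alpha)\|\,|u^\alpha|
=\sum_\beta|u^\beta|\sum_\gamma\|\widehat{f_\beta}(\gamma)\|\,|t^\gamma|
\le2\|f\|_1\prod_{j=1}^n\frac1{1-|u_j|}<\infty.
$$

*Proof of the inclusions "$\subset$".* Let $0\ne u\in\operatorname{mon}H_p^m$, and fix $i$ with $u_i\ne0$. By the closed graph theorem there is a constant $c$ such that $\sum_\alpha\|\hat f(\alpha)\|\,|u^\alpha|\le c\|f\|_p$ for all $f\in H_p^m$. Take
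$$f(z)=z_i^{m-1}\sum_{j=1}^Na_jy_jz_j,$$
where the $y_j$ are the Maurey–Pisier vectors. This gives
$$\tfrac12\,|u_i|^{m-1}\sum_{j=1}^N|a_ju_j|\le c\,\|a\|_r\qquad(N\in\mathbb N,\ a\in\mathbb C^N),$$
so $u\in\ell_{r'}$. In particular, $\operatorname{mon}H_p\subset\operatorname{mon}H_p^1\subset\ell_{r'}\subset c_0$.

Finally, $g(\zeta)=\exp\frac{\zeta+1}{\zeta-1}$ is bounded and analytic on the unit disc but has no continuous extension to its closure. Its Taylor coefficients are therefore not absolutely summable. Testing with $f(z)=g(z_j)x$, where $x\neq0$, shows that every $u\in\operatorname{mon}H_p$ satisfies $|u_j|<1$ for all $j$. Hence $\operatorname{mon}H_p\subset\ell_{r'}\cap B_{c_0}$. ∎

## References

[1] D. Carando, A. Defant, P. Sevilla-Peris, *Some polynomial versions of cotype and applications*, J. Funct. Anal. 270 (2016), 68–87; arXiv:1503.00850.

[2] D. Carando, F. Marceca, P. Sevilla-Peris, *Hausdorff–Young-type inequalities for vector-valued Dirichlet series*, Trans. Amer. Math. Soc. 373 (2020), 5627–5652; arXiv:1904.00041. Theorem numbers refer to the arXiv version.

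[3] D. Carando, F. Marceca, P. Sevilla-Peris, *Decoupling inequalities with exponential constants*, arXiv:2012.15293.

[4] M. Rzeszut, M. Wojciechowski, *Hoeffding decomposition in $H^1$ spaces*, arXiv:1906.01405.

[5] D. Núñez-Alarcón, D. M. Pellegrino, A. Raposo Jr., E. V. Teixeira, *The Bombieri–Weyl contractivity threshold* (also titled *Bombieri–Weyl contractivity and rigidity for homogeneous polynomials*), arXiv:2608.13753.

[6] A. Defant, D. Galicer, M. Mansilla, M. Mastyło, S. Muro, *Support-sensitive Bohnenblust–Hille inequalities and local invariants on Hamming schemes*, arXiv:2607.05594.

[7] N. Caro-Montoya, D. Núñez-Alarcón, D. Serrano-Rodríguez, *Asymptotic contractivity of Bohnenblust–Hille constants with bounded monomial support*, arXiv:2607.20847.

[8] A. Defant, D. García, M. Maestre, P. Sevilla-Peris, *Dirichlet Series and Holomorphic Functions in High Dimensions*, Cambridge University Press, 2019.

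[9] B. Maurey, G. Pisier, *Séries de variables aléatoires vectorielles indépendantes et propriétés géométriques des espaces de Banach*, Studia Math. 58 (1976), 45–90.

[10] J. Diestel, H. Jarchow, A. Tonge, *Absolutely Summing Operators*, Cambridge University Press, 1995.
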